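\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Flip}{\textsc{Flip}}
\newcommand{\Merge}{\textsc{Merge}}
\newcommand{\FindColoring}{\textsc{FindColoring}}

\title{A short proof that road coloring takes quadratic time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Trahtman, an aperiodic directed graph of constant
out-degree can be given a synchronized coloring. B\'eal and Perrin
showed how to find one in quadratic time and linear space, and how to
find a coloring of minimal rank within the same bounds when the graph
is periodic. We give a short self-contained proof of these results.
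The algorithm is a single loop with six rules. Its analysis rests on
one quantity which never increases: the number of states lying neither
on a red cycle nor on one chosen red path.
\end{abstract}

\section{Introduction}

Think of a town of one-way streets, with the same number of streets
leaving each crossing. We wish to paint the streets, using each color
once at each crossing, so that a single list of colors gives correct
directions to the town hall from all crossings at once. A coloring with
this property is said to be synchronized.

Adler, Goodwyn and Weiss~\cite{AGW} conjectured that a strongly
connected graph of constant out-degree has such a coloring as soon as
its cycle lengths have gcd~$1$. Their motivation came from symbolic
dynamics. After many partial results (see for
instance~\cite{OBrien,Friedman,Kari}), the conjecture was proved by
Trahtman~\cite{Trahtman09} and became the Road Coloring Theorem. An
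exposition can be found in~\cite{KV}.

Trahtman's argument follows a plan due to Culik, Karhum\"aki and
Kari~\cite{CKK}: recolor the graph until some pair of states is stable,
merge this pair, and continue in the quotient. To reach a stable pair
he fixes a color, say red, and flips edges so as to put more and more
states on red cycles. With $n$ states, this may take on the order of
$n$ rounds for each merge, and the resulting algorithm is
cubic~\cite{Trahtman11}. B\'eal and Perrin~\cite{BP} obtained a
quadratic algorithm by reaching each stable pair in linear time. They
treat all the highest red trees in one sweep. This requires four types
of edges, an auxiliary covering procedure, a case analysis nested four
levels deep, and a count of the work done in each sector of a red
cycle. We know of no other proof of the quadratic bound.

In this paper we do not try to reach each stable pair quickly. We show
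instead that fewer than $6n$ elementary rounds are needed \emph{in
total}. The number of states on red cycles is not suited to such a
count, because a flip may open a cycle and undo earlier work. We
therefore count the states of a larger set, the \emph{core}, made of
the red cycles and the red path from one marked state. When a cycle is
opened, its states go onto this path and remain in the core. Passing to
a quotient does not add states outside the core either. Moreover, a
comparison of two integers attached to the core produces a larger core
or a stable pair, unless the integers are equal, and a tie is settled
by at most two flips. The highest trees never have to be treated
together, and no data about trees has to be maintained.

Several ingredients are not ours. Lemma~\ref{lem:lift} comes
from~\cite{CKK,Kari}. Lemma~\ref{lem:stable} is a form of Trahtman's
lemma on a unique highest tree, and its proof follows
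\cite{Trahtman09,BP}. Our two flips are among those used
in~\cite{Trahtman09,Trahtman11,BP}, as is the treatment of bunches.
What we add is the core, its use in place of the analysis of highest
trees, and the count of rounds across successive quotients. All the
lemmas are proved below, and the Road Coloring Theorem is not assumed.

The periodic case, treated in~\cite{BP} and also
in~\cite{BF,Trahtman10}, needs no change in the algorithm. A small
change in the implementation lowers the time for out-degree $k$ from
$O(kn^2)$, the bound of~\cite{BP}, to $O(n^2+kn)$. For other extensions
and variants of the problem, see~\cite{MacDonald,VZ}.

Section~\ref{sec:road} fixes the notation and states the theorem.
Section~\ref{sec:ops} describes the two operations used by the
algorithm, and Section~\ref{sec:pair} explains how to choose them.
The running time is bounded in Section~\ref{sec:complexity}.
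Section~\ref{sec:period} shows that the output is correct, whatever the
period.

\section{The Road Coloring Theorem}\label{sec:road}

Let $\Sigma$ be an alphabet of $k\ge1$ letters. All our automata are
complete and deterministic. Thus an \emph{automaton} $\A$ consists of a
finite nonempty set $Q$ of states and of a state $q\cdot c$ for each
$q\in Q$ and $c\in\Sigma$. This action extends to words and to sets of
states. The \emph{edges} of $\A$ are the triples $(q,c,q\cdot c)$.
Forgetting their labels gives a directed multigraph of constant
out-degree $k$, and every such graph arises in this way. Automata with
the same graph are \emph{equivalent}. A state is a \emph{bunch} if all
the edges leaving it have the same end.

The automaton is \emph{irreducible} if its graph is strongly connected.
Its \emph{period} is then the gcd of the lengths of its cycles, and it
is \emph{aperiodic} if the period is $1$.

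An \emph{image} is a set $Q\cdot w$, where $w$ is a word. The least
cardinality of an image is the \emph{minimal rank} of $\A$, and the
images of this cardinality are called \emph{minimal}. If $I$ is a
minimal image, so is $I\cdot u$ for every word $u$. The automaton is
\emph{synchronized} if its minimal rank is $1$.

\begin{proposition}\label{prop:lower}
The minimal rank of an irreducible automaton is at least its period.
\end{proposition}

\begin{proof}
Let $\pi$ be the period and fix a state $q_0$. All paths from $q_0$ to
a state $q$ have the same length modulo $\pi$, since one return path
completes each of them to a cycle. Call this residue the phase of $q$.
Every edge adds $1$ to the phase. Hence all $\pi$ phases occur in $Q$,
and therefore in every image.
\end{proof}

Our aim is the following theorem, which says that this bound can be
attained, and quickly. Time and space are measured in the usual
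random-access model.

\begin{theorem}[Trahtman~\cite{Trahtman09}, B\'eal and Perrin~\cite{BP}]
\label{thm:main}
Given an irreducible automaton with $n$ states and $k$ letters, one can
compute in time $O(kn^2)$ and space $O(kn)$ an equivalent automaton
whose minimal rank is equal to its period. In particular, if the given
automaton is aperiodic, the computed one is synchronized.
\end{theorem}

\section{Recoloring through a quotient}\label{sec:ops}

We fix a letter $a$ and call the edges labeled $a$ \emph{red}.

A pair of states $(x,y)$ is \emph{synchronizable} if
$x\cdot w=y\cdot w$ for some word $w$. It is \emph{stable} if
$(x\cdot u,y\cdot u)$ is synchronizable for every word $u$. A
\emph{congruence} is an equivalence $\equiv$ on the states such that
$x\equiv y$ implies $x\cdot c\equiv y\cdot c$ for every letter $c$.

Stability is a congruence. Only transitivity needs an argument. If
$(x,y)$ and $(y,z)$ are stable and $u$ is a word, choose $v$ with
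$x\cdot uv=y\cdot uv$, and then $w$ with $y\cdot uvw=z\cdot uvw$. This
gives $x\cdot uvw=z\cdot uvw$.

A congruence is called \emph{stable} if any two congruent states are
synchronizable. They then form a stable pair.

The algorithm maintains the automaton $\A$ and a stable congruence
$\equiv$, which is initially the equality. The classes are the states
of the \emph{quotient} $\B=\A/{\equiv}$, which is irreducible when $\A$
is. Two operations are used, where $X,Y$ are classes and $b$ is a
letter.
\begin{itemize}
\item $\Flip(X,b)$ exchanges the labels $a$ and $b$ on the edges
leaving $x$, for every $x\in X$. It does nothing if $b=a$. Its effect
on $\B$ is to exchange these two labels at the single state $X$.
\item $\Merge(X,Y)$ replaces $\equiv$ by the least congruence that
contains $\equiv$ and has $X\cup Y$ inside one class. Its effect on
$\B$ is to replace it by a quotient.
\end{itemize}
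Neither operation changes the graph of $\A$.

\begin{lemma}[Culik, Karhum\"aki and Kari~\cite{CKK,Kari}]\label{lem:lift}
The relation $\equiv$ is still a stable congruence after any $\Flip$,
and after $\Merge(X,Y)$ if $(X,Y)$ is a stable pair of $\B$.
\end{lemma}

\begin{proof}
Consider a flip, and let $x\equiv y$. The labels are permuted in the
same way at $x$ and at $y$. So an edge leaving $x$ and an edge leaving
$y$ have equal labels after the flip exactly when they had equal labels
before it, and in that case their ends are congruent. Thus $\equiv$
remains a congruence. By induction on the length, two paths from $x$
and $y$ that had equal labels still have equal labels. Hence $(x,y)$
remains synchronizable.

Now let $(X,Y)$ be stable in $\B$, and let $x\in X$, $y\in Y$. For each
word $u$ there is a word $v$ with $x\cdot uv\equiv y\cdot uv$, and these
two states are synchronizable. So $(x,y)$ is stable in $\A$. The
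stability relation of $\A$ is therefore a congruence containing
$\equiv$ and $X\times Y$, and it contains the congruence produced by
$\Merge(X,Y)$.
\end{proof}

We shall apply these operations until every state of $\B$ is a bunch.

\section{Finding stable pairs}\label{sec:pair}

This section takes place in the irreducible automaton $\B$. We denote
its set of states by $V$ and write its states in lower case.

\subsection{The core}

The \emph{red path} from a state $x$ is the sequence
$x,x\cdot a,x\cdot a^2,\dots$ Let $C$ be the set of states lying on red
cycles, so that $C=V\cdot a^j$ for all large $j$. The \emph{level} of
$x$ is the least $i\ge0$ such that $x\cdot a^i\in C$.

One state $p$ is \emph{marked}, and we denote its level by $\ell$. The
\emph{core} is the set
\[
 S=C\cup\{p\cdot a^i\mid i\ge0\}.
\]
It satisfies $S\cdot a\subseteq S$ and $|S|=|C|+\ell$. The $\ell$ states
of $S\setminus C$ form the \emph{tail}. Let $r=p\cdot a^\ell$, and let
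$s_0$ be the state preceding $r$ on its red cycle. If $\ell>0$, let
$s_1=p\cdot a^{\ell-1}$ be the last state of the tail. Then
$s_0\ne s_1$ and $s_0\cdot a=s_1\cdot a=r$ (see Fig.~\ref{fig:core}).

The \emph{depth} is the least integer $d\ge0$ such that
$V\cdot a^d\subseteq S$. It is the greatest number of steps that a red
path needs to reach $S$. Consequently,
\begin{equation}\label{eq:depth}
 \text{$d$ depends only on $S$ and on the red edges leaving
 $V\setminus S$.}
\end{equation}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,
  st/.style={circle,draw,inner sep=0pt,minimum size=6.5mm},
  re/.style={->,very thick,red}]
\node[st] (t)  at (0,0)     {$t$};
\node[st] (p)  at (1.5,1)   {$p$};
\node[st] (u)  at (3,1)     {};
\node[st] (s1) at (4.5,1)   {$s_1$};
\node[st] (t1) at (1.5,-1)  {$t'$};
\node[st] (v)  at (3,-1)    {};
\node[st] (s0) at (4.5,-1)  {$s_0$};
\node[st] (r)  at (6,0)     {$r$};
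\node[st] (w)  at (3,0)     {};
\node[st] (y)  at (8.2,0.8) {};
\node[st] (z)  at (8.2,-0.8){};
\draw[re] (p)--(u);  \draw[re] (u)--(s1); \draw[re] (s1)--(r);
\draw[re] (r)--(w);  \draw[re] (w)--(t);  \draw[re] (t)--(t1);
\draw[re] (t1)--(v); \draw[re] (v)--(s0); \draw[re] (s0)--(r);
\draw[re] (y) to[bend left=40] (z);
\draw[re] (z) to[bend left=40] (y);
\draw[->,dashed,thick,blue] (t)--(p);
\end{tikzpicture}
\caption{A core with two red cycles and a tail of $\ell=3$ states.
States outside the core are not drawn. Making the dashed edge red and
marking $t'$ exchanges the roles of $s_0$ and $s_1$, as in the last
case of Lemma~\ref{lem:back}.}
\label{fig:core}
\end{figure}

When the core is mapped to a quotient, we get the core again.

\begin{lemma}\label{lem:quotient}
In a quotient of $\B$, mark the class of $p$. Then the core of the
quotient consists of the classes of the states of $S$. In particular,
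at most $|V\setminus S|$ classes lie outside it.
\end{lemma}

\begin{proof}
For large $j$, the states on red cycles are those of the image under
$a^j$, both in $\B$ and in its quotient. So $C$ is mapped onto the set
of classes lying on red cycles. The red path from $p$ is mapped onto
the red path from its class.
\end{proof}

\subsection{The case $\ell\ne d$}

\begin{lemma}\label{lem:grow}
If $\ell<d$, moving the mark to a state of maximal level increases $|S|$.
\end{lemma}

\begin{proof}
Since $C\subseteq S$, the maximal level is at least $d$. The new core
has at least $|C|+d>|C|+\ell$ states.
\end{proof}

\begin{lemma}[after Trahtman~\cite{Trahtman09}]\label{lem:stable}
If $\ell>d$, the pair $(s_0,s_1)$ is stable.
\end{lemma}

\begin{proof}
Let $\rho$ be the minimal rank of $\B$. By irreducibility, some word
sends a given minimal image onto a minimal image $I$ containing $p$.
Let $j$ be the largest integer such that $J=I\cdot a^j$ is not
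contained in $C$. Since $p\in I$, we have $j\ge\ell-1\ge d$, and so
$J\subseteq S$. As $J\cdot a\subseteq C$, the only state of the tail in
$J$ is $s_1$. Hence
\[
 J=R\cup\{s_1\},\qquad R\subseteq C,\qquad |R|=\rho-1 .
\]
Let $m\ge1$ be a common multiple of the lengths of the red cycles. The
word $a^m$ fixes every state of $C$, and $s_1\cdot a^m=s_0\cdot a^m=s_0$.
So $K=J\cdot a^m=R\cup\{s_0\}$ is also an image.

Choose $w$ with $|V\cdot w|=\rho$, and let $u$ be any word. The images
$J\cdot uw$ and $K\cdot uw$ are contained in $V\cdot w$, so both are
equal to it. Some state of $V\cdot w$ is missing from $R\cdot uw$, and
this state must be equal both to $s_1\cdot uw$ and to $s_0\cdot uw$.
\end{proof}

\subsection{The case $\ell=d$}

We break a tie by changing $\ell$ while keeping $S$ and $d$, unless the
core grows in the attempt. In the two proofs below, the names of
states, cycles and paths refer to the situation before the flip, except
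where they are called new.

\begin{lemma}\label{lem:forward}
Let $b$ be a letter such that $q=s_0\cdot b$ differs from $r$. Perform
$\Flip(s_0,b)$, keeping the mark at $p$. Then either $|S|$ increases,
or $S$ is unchanged and $\ell$ changes.
\end{lemma}

\begin{proof}
The new red path from $p$ follows the tail to $r$, goes round the cycle
of $r$ as far as $s_0$, and continues to $q$. The other red cycles are
untouched. So the new core contains $S\cup\{q\}$. Suppose that it is
equal to $S$. Then $q\in S$, and the new level of $p$ is the number of
steps that this path takes to reach $q$ for the first time. This number
is smaller than $\ell$ if $q$ is on the tail, and larger than $\ell$ if
$q\in C\setminus\{r\}$.
\end{proof}

This flip is not available when $s_0$ is a bunch. In that case we use
an edge entering $p$, which exists by irreducibility.

\begin{lemma}\label{lem:back}
Suppose that $\ell>0$ and that $s_0$ is a bunch. Let $(t,b,p)$ be an
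edge and let $t'=t\cdot a$. Perform $\Flip(t,b)$, and move the mark to
$t$ if $t\notin S$, and to $t'$ if $t\in S$. If $t\notin S$, then $|S|$
increases. If $t\in S$, then $S$ is unchanged, and either $\ell$
changes or $s_0$ and $s_1$ exchange their roles.
\end{lemma}

\begin{proof}
If $t\notin S$, the red edges leaving $S$ are untouched and the new red
path from $t$ goes through $p$. So the new core contains $S\cup\{t\}$.
If $t\in S$, there are three possible positions for $t$, and in each of
them the states of $S$ are only rearranged.
\begin{itemize}
\item If $t$ is on the tail, the part of the tail from $p$ to $t$
becomes a new red cycle. The rest, possibly empty, is the new tail.
Thus $\ell$ decreases.
\item If $t$ is on a red cycle not containing $r$, the new tail goes
round this cycle from $t'$ to $t$ and then along the old tail. Thus
$\ell$ increases.
\item If $t$ is on the red cycle of $r$, then $t\ne s_0$, because all
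edges leaving $s_0$ end at $r\ne p$. The tail takes the place in this
cycle of the arc from $t'$ to $s_0$, and this arc is the new tail. Thus
$s_0$ and $s_1$ exchange their roles.\qedhere
\end{itemize}
\end{proof}

\subsection{The algorithm}

Here is the whole procedure. Throughout, $\B$ stands for the current
quotient $\A/{\equiv}$. After a merge, the mark passes to the class
containing the previously marked one.

\begin{center}
\begin{tabular}{rl}
\multicolumn{2}{l}{$\FindColoring(\text{irreducible automaton }\A)$}\\[2pt]
1 & let $\equiv$ be the equality, and mark any state\\
2 & \textbf{while} some state $x$ of $\B$ is not a bunch \textbf{do}\\
3 & \quad compute $S$, $\ell$, $d$, $s_0$ and, if $\ell>0$, $s_1$\\
4 & \quad \textbf{if} $\ell<d$ \textbf{then} move the mark to a state of maximal level\\
5 & \quad \textbf{else if} $\ell>d$ \textbf{then} $\Merge(s_0,s_1)$\\
6 & \quad \textbf{else if} $s_0$ is not a bunch \textbf{then} flip as in Lemma~\ref{lem:forward}\\
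7 & \quad \textbf{else if} $\ell=0$ \textbf{then} move the mark to $x\cdot a$\\
8 & \quad \textbf{else if} $s_1$ is not a bunch \textbf{then} flip and mark as in Lemma~\ref{lem:back}\\
9 & \quad \textbf{else} $\Merge(s_0,s_1)$\\
10 & \textbf{return} $\A$
\end{tabular}
\end{center}

The pair merged at line~5 is stable by Lemma~\ref{lem:stable}. The pair
merged at line~9 is stable because every letter sends both of its
states to $r$. By Lemma~\ref{lem:lift}, the relation $\equiv$ is
therefore a stable congruence at all times.

\section{The complexity of the algorithm}\label{sec:complexity}

\subsection{The number of rounds}

A \emph{round} is one execution of lines 3--9.

\begin{proposition}\label{prop:rounds}
On an automaton with $n$ states, \FindColoring{} stops after fewer than
$6n$ rounds.
\end{proposition}

\begin{proof}
Consider the integer
\[
 \mu=|V|+|V\setminus S|,\qquad 1\le\mu\le 2n-1 .
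\]
Line~4 decreases $\mu$ by Lemma~\ref{lem:grow}. Lines 5 and~9 decrease
$|V|$, and hence decrease $\mu$ by Lemma~\ref{lem:quotient}.

Lines 6--8 are reached only when $\ell=d$, and they do not change $V$.
At line~7 we have $\ell=d=0$, that is, $V=S=C$, and the only effect of
moving the mark is that $s_0$ becomes $x$. At lines 6 and~8, by Lemmas
\ref{lem:forward} and~\ref{lem:back}, either $\mu$ decreases, or $S$ is
unchanged and the flip takes place at a state of $S$. In the latter
case $d$ is unchanged by~\eqref{eq:depth}. So $\mu$ never increases,
and a round that does not decrease it is of one of two kinds.
\begin{itemize}
\item It executes line~6. Afterwards $\ell\ne d$, so the next round
executes line 4 or~5.
\item It executes line 7 or~8. Afterwards $\ell\ne d$, or the new $s_0$
is not a bunch. So the next round executes line 4, 5 or~6.
\end{itemize}
Thus $\mu$ decreases at least once in any three consecutive rounds. It
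can decrease at most $2n-2$ times, so there are at most $3(2n-2)+2$
rounds.
\end{proof}

\subsection{Time and space}

We store the transition table of $\A$ and an array giving the class of
each state. Merges are carried out as follows.

\begin{center}
\begin{tabular}{rl}
\multicolumn{2}{l}{$\Merge(X,Y)$}\\[2pt]
1 & push a pair of $X\times Y$ on an empty stack\\
2 & \textbf{while} the stack is not empty \textbf{do}\\
3 & \quad pop a pair $(x,y)$\\
4 & \quad \textbf{if} $x$ and $y$ are in different classes \textbf{then}\\
5 & \qquad unite these classes, and push $(x\cdot c,y\cdot c)$ for each letter $c$
\end{tabular}
\end{center}

Each union is forced in any congruence containing $\equiv$ and the
first pair. The final equivalence is generated by the initial
congruence and the pairs that caused a union, and every letter sends
each of these pairs to an equivalent pair. It is therefore a
congruence, and it is the required one.

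\begin{proposition}\label{prop:time}
\FindColoring{} runs in time $O(kn^2)$ and space $O(kn)$.
\end{proposition}

\begin{proof}
There are at most $n-1$ unions in the whole run. Each takes time $O(n)$
to update the array of classes, and causes $k$ pushes. So all merges
together take time $O(n^2+kn)$, and the stack has size $O(kn)$.

The rest of a round, including the test at line~2, takes time and space
$O(kn)$. Indeed, we build the table of $\B$ from scratch, and one scan
of it finds the bunches and an edge entering $p$. The set $C$ is what
remains after repeatedly deleting states with no incoming red edge. The
levels and the depth are given by backward searches along red edges,
from $C$ and from $S$ respectively. A flip exchanges at most $n$ pairs
of entries in the table of $\A$. The result follows from
Proposition~\ref{prop:rounds}.
\end{proof}

\begin{remark}
The time drops to $O(n^2+kn)$ if the table of $\B$ is not built. Name
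each class by one of its members, so that a transition of $\B$ is read
in constant time. The computations on red edges then take time $O(n)$,
and testing whether a class is a bunch takes time $O(k)$. An edge
entering $p$ is found in time $O(k)$ if we store once, for each state
of $\A$, one of its predecessors in the graph. Finally, a bunch remains
a bunch under flips and merges. So line~2 can go through the states of
$\A$ in a fixed order, testing their classes and resuming each time
where it last stopped, at a total cost of $O(kn)$.
\end{remark}

\section{The case of an arbitrary period}\label{sec:period}

It remains to find the minimal rank of the output. The same argument
covers aperiodic and periodic graphs.

\begin{proposition}\label{prop:rank}
Let $\A$ be an irreducible automaton with a stable congruence such that
all states of the quotient are bunches. Then the minimal rank of $\A$
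is equal to its period.
\end{proposition}

\begin{proof}
Let $\rho$ be the minimal rank of $\A$, let $\pi$ be its period, and
let $m$ be the number of classes. The quotient is irreducible and each
of its states has only one successor, so its $m$ states are arranged in
a single cycle. The length of every cycle of $\A$ is therefore a
multiple of $m$, and $m\le\pi$. Two distinct states of a minimal image
are not synchronizable, so they are not congruent, and $\rho\le m$.
Together with Proposition~\ref{prop:lower}, this gives
$\pi\le\rho\le m\le\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:time}, \FindColoring{} stops within the stated
bounds. It changes $\A$ only by flips, so its output is equivalent to
its input. When it stops, $\equiv$ is a stable congruence and all
states of the quotient are bunches. Proposition~\ref{prop:rank}
therefore applies to the output.
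\end{proof}

\end{document}
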